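\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\m{{\mathfrak m}}
\def\map{\mathrm{Map}}
\def\aut{\mathrm{Aut}}
\def\Baut{\mathrm{BAut}}
\def\der{\mathrm{Der}}
\def\Hom{\mathrm{Hom}}
\def\Tor{\mathrm{Tor}}
\def\cone{\mathrm{cone}}
\def\rank{\mathrm{rank}\,}

\begin{document}

\title[The Rational Dichotomy for Self-Equivalences]
{The Rational Dichotomy for the Space of Self-Equivalences of a Fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{self-equivalences, function space, rationally hyperbolic space, exponential growth, derivation, cotangent homology}

\subjclass[2020]{55P62, 55P10, 55R15, 13D03}

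\begin{abstract}
Let $\aut(p)$ be the monoid of fibre-homotopy self-equivalences of a fibration $F\to E\to B$ of simply connected spaces, with $E$ and $F$ finite. We prove that the ranks of the homotopy groups of $\aut(p)$ vanish in high degrees when $F$ is rationally elliptic, and that otherwise they grow exponentially, with
$$\limsup_i \frac{\log \rank \pi_i(\aut(p))}{i}=\limsup_i \frac{\log \rank \pi_i(F)}{i}.$$
This applies to the monoid $\aut(X)$ of any simply connected finite complex, and the same result holds for every component of a fibrewise mapping space. It follows that the classifying space $\Baut_1(X)$ of a rationally nontrivial such complex is never rationally elliptic. The method also shows that, in characteristic zero, eventual vanishing of cotangent homology with coefficients in one nonzero finitely generated module characterizes complete intersections.
\end{abstract}

\maketitle

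\section{Introduction}\label{sec:intro}

Let $p\colon E\to B$ be a fibration with fibre $F$. The self-homotopy equivalences of $E$ that commute with $p$ form a monoid $\aut(p)$, whose identity component we write as $\aut(p)_\circ$. For $B$ a point this is the monoid $\aut(E)$, which governs fibrations with fibre $E$. Sullivan \cite[Sec.11]{Su} expressed the rational homotopy groups of $\aut(E)$ as the homology of a complex of derivations, and F\'elix, Lupton and Smith \cite{FLS} did the same for $\aut(p)$. These descriptions leave open how large the groups are. We answer that question here.

We first fix some terminology. Except for function spaces, loop spaces and fibres, all spaces are simply connected CW complexes with rational homology of finite type. Call a space $X$ \emph{rationally finite} if it is simply connected and $H_*(X;\Q)$ is finite-dimensional. Such a space is \emph{elliptic} if $\pi_*(X)\otimes\Q$ is finite-dimensional and \emph{hyperbolic} if not. The dichotomy theorem of rational homotopy theory \cite[Sec.33]{FHT} says that for hyperbolic $X$ the sums $\sum_{i\le n}\rank\pi_i(X)$ grow exponentially. The \emph{log index}
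$$\alpha(X)=\limsup_i\ \frac{1}{i}\log\rank\pi_i(X)$$
then satisfies $0<\alpha(X)<\infty$ (see \cite{FHT09}).

It is natural to ask whether $\aut(X)$ inherits this dichotomy. For closed manifolds $X$, F\'elix and Thomas identified its rational homotopy groups with the weight one summand of the homology of the free loop space. They expressed the belief that these groups are, in general, infinite-dimensional, and they deduced exponential growth for certain hyperbolic manifolds of cup length at most three from work of Vigu\'e-Poirrier (see \cite[Sec.4]{FT} and \cite{VP}). When a model carries a second grading, one can bound homology from below by Euler characteristics, as Lambrechts did for free loop spaces of coformal spaces \cite{La}. For a general hyperbolic finite complex, to our knowledge, it was not known that $\aut(X)_\circ$ has any nonzero rational homotopy group.

The difficulty is cancellation. There is a spectral sequence from $H^*(X;\pi_*(X)\otimes\Q)$ to $\pi_*(\aut(X)_\circ)\otimes\Q$, but the proportion of it that survives can tend to zero (Example \ref{ex:Wg}). With other exponentially growing coefficients, nothing need survive in high degrees (Example \ref{ex:infinite}).

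We say that a sequence $(b_i)$ of nonnegative integers \emph{grows at rate} $\alpha>0$ if $b_i=O(e^{\alpha i})$ and there are constants $K$ and $s$ such that, for every large $n$,
$$b_i\ \ge\ e^{\alpha i}/i^{s}\qquad\text{for some } i \text{ with } n\le i\le Kn.$$
This implies that $\limsup_i \frac1i\log b_i=\alpha$. It also implies exponential growth in the usual sense: there is $C>1$ with $\sum_{i\le n}b_i\ge C^n$ for all large $n$. Our main result is the following.

\begin{introthm}\label{thm:main}
Let $p\colon E\to B$ be a fibration with $E$ finite and with rationally finite fibre $F$. If $F$ is elliptic, then $\pi_i(\aut(p)_\circ)\otimes\Q=0$ for large $i$. If $F$ is hyperbolic, then $\rank\pi_i(\aut(p)_\circ)$ grows at rate $\alpha(F)$.
\end{introthm}

The elliptic case is elementary. With $B$ a point, the theorem says that the homotopy groups of $\aut(X)$ grow exponentially for every hyperbolic finite complex $X$, with the same log index as those of $X$.

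Theorem \ref{thm:main} is a case of a result about arbitrary components of fibrewise mapping spaces. Suppose $p'\colon E'\to B'$ is another fibration and $f\colon E'\to E$ lies over $g\colon B'\to B$. As in \cite{FLS}, we write $\map_g(E',E;f)$ for the component of $f$ in the space of maps $E'\to E$ over $g$.

\begin{introthm}\label{thm:main2}
Suppose that $E'$ is finite and that the fibre $F$ of $p$ is rationally finite. If $F$ is elliptic, then $\pi_i(\map_g(E',E;f))\otimes\Q=0$ for large $i$. If $F$ is hyperbolic, then $\rank\pi_i(\map_g(E',E;f))$ grows at rate $\alpha(F)$.
\end{introthm}

In particular, for \emph{every} map $f\colon Y\to X$ of simply connected finite complexes with $X$ hyperbolic, the ranks of the homotopy groups of $\map(Y,X;f)$ grow at rate $\alpha(X)$. One may take $s=\lfloor \frac12\dim E'\rfloor+3$. Our constant $K$ is not effective, and we do not show that it can be taken close to $1$.

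Theorem \ref{thm:main} bears on the question of which spaces occur rationally as a classifying space $\Baut_1(X)=B(\aut(X)_\circ)$ \cite[p.519]{FHT}. Gatsinzi showed that this space has infinite category for several classes of $X$ (see, e.g., \cite{Ga}). For $X$ with finite-dimensional rational homotopy, Lupton and Smith excluded $S^4$ and $\mathbb{C}P^2$ \cite[Th.2]{LS}, and Bai, Liu and Zha excluded all even spheres \cite{BLZ}. For finite complexes we obtain:

\begin{introthm}\label{thm:main3}
Let $X$ be a simply connected finite complex with $\widetilde H_*(X;\Q)\neq0$. Then $\Baut_1(X)$ is not elliptic. In particular, it does not have the rational homotopy type of a point, a sphere or a simply connected compact homogeneous space.
\end{introthm}

Lastly, the argument has a counterpart for the Andr\'e--Quillen (cotangent) homology $D_*$ of local rings.

\begin{introthm}\label{thm:main4}
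Let $(S,\mathfrak n,k)$ be a regular local ring containing $\Q$, let $R=S/I$ with $I\subseteq\mathfrak n^2$, and let $L\ne0$ be a finitely generated $R$-module. If $D_i(R/S;L)=0$ for all large $i$, then $R$ is a complete intersection.
\end{introthm}

For $L=k$ this is a theorem of Avramov and Halperin \cite{AH}. The question for $L=R$ goes back to Herzog \cite{He}; see \cite{Ul,AHe,BI} for related results.

The proofs play two facts against each other. The first is a mean value inequality for complexes of free modules over a finite-dimensional commutative DG algebra. Roughly, where such a complex is nearly exact, its ranks divided by $e^{\alpha i}$ cannot decay slowly. The second is that $e^{-\alpha(F)i}\,\rank\pi_i(F)$ does decay slowly, like $1/i$ on average. We derive the second fact from the first, applied to the path-space fibration of $F$.

Section \ref{sec:prelims} collects elementary properties of the modules we use. We prove the mean value inequality in Section \ref{sec:mean} and draw its algebraic consequences in Section \ref{sec:growth}. Theorems \ref{thm:main} and \ref{thm:main2} follow in Section \ref{sec:fibwise}. Section \ref{sec:examples} contains Theorem \ref{thm:main3}, an application to free loop spaces, and two examples. We prove Theorem \ref{thm:main4} in Section \ref{sec:local}.

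\section{Basic properties of minimal modules}\label{sec:prelims}

In Sections \ref{sec:prelims}--\ref{sec:growth}, $k$ is a field of characteristic zero, degrees are written as subscripts, and all differentials have a fixed degree $\sigma\in\{-1,1\}$. In topology we take $\sigma=-1$ and read cochain degree $i$ as degree $-i$. The value $\sigma=1$ is needed only in Section \ref{sec:local}.

Fix a finite-dimensional commutative DG algebra $A=k\oplus\m$. Here $\m$ is a DG ideal concentrated in degrees $\le-1$, and in degrees $\le-2$ if $\sigma=-1$. Fix an integer $c\ge1$ with $\m^c=0$. Tensor products of $A$-modules are taken over $A$, and $(-)^\vee$ is the graded dual over $k$.

A \emph{minimal module} is a DG $A$-module $N=(A\otimes_kT,d)$ such that $T$ is finite-dimensional in each degree and $d(T)\subseteq\m\otimes_kT$. We call $T$ the space of generators, and we call $N$ \emph{finite} if $\dim T<\infty$. For degree reasons, $d(T_i)\subseteq\m\otimes_kT_{>i}$. So we have minimal modules
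$$N_{>a}=A\otimes_kT_{>a},\qquad N_{\le a}=N/N_{>a},\qquad N_{(a,b]}=N_{>a}/N_{>b}.$$
The dual $N^*=\Hom_A(N,A)$ is minimal, with generators $T^\vee$. A tensor product of finite minimal modules is minimal.

Let $\Sigma$ be the shift with $(\Sigma X)_n=X_{n-\sigma}$. The cone of a morphism $\phi\colon X\to Y$ lies in an exact sequence $0\to Y\to\cone(\phi)\to\Sigma^{-1}X\to0$, split as a sequence of graded $A$-modules. The component of $d$ from $A\otimes_kT_{\le a}$ to $A\otimes_kT_{>a}$ is a morphism
\begin{equation}\label{eq:delta}
\delta_a\colon\Sigma N_{\le a}\to N_{>a},\qquad\text{with}\quad \mathrm{im}\,\delta_a\subseteq\m N_{>a}\quad\text{and}\quad\cone(\delta_a)=N.
\end{equation}

A \emph{coefficient module} is a finite-dimensional DG $A$-module $M$ with $H(M)\ne0$. It is \emph{normalized} if $H_0(M)\ne0$ and $M$ is concentrated in degrees $-D,\dots,0$ for some $D\geq 0$.

\begin{lemma}\label{lem:basic}
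Let $M$ be a coefficient module and $N$ a minimal module.
\begin{itemize}
\item[(1)] If $M$ is normalized, $a\le n-2$ and $b\ge n+D+1$, then $H_n(M\otimes N)\cong H_n(M\otimes N_{(a,b]})$.
\item[(2)] $H_{-n}(M^\vee\otimes N^*)$ is dual to $H_n(M\otimes N)$.
\item[(3)] $M$ has a DG submodule $M'$, independent of $N$, which is a shift of a normalized module and satisfies $H(M'\otimes N)\cong H(M\otimes N)$.
\end{itemize}
\end{lemma}

\begin{proof}
In degrees $n-1,n,n+1$, the complex $M\otimes N$ involves only $T_{n-1},\dots,T_{n+D+1}$. This gives (1). For (2), we have $(M\otimes N)^\vee\cong\Hom_A(N,M^\vee)\cong M^\vee\otimes N^*$.

For (3), let $e$ be the highest degree with $H_e(M)\ne0$, and put $M'=M_{<e}\oplus M'_e$. Here $M'_e$ is the space of cycles in $M_e$ if $\sigma=1$, and a complement to the boundaries in $M_e$ if $\sigma=-1$. Then $M'$ is a DG submodule and $M/M'$ is acyclic. Filter $(M/M')\otimes N$ by the submodules $N_{>a}$. This filtration is finite in each degree and has acyclic quotients, so $(M/M')\otimes N$ is acyclic.
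\end{proof}

Now fix a coefficient module $M$ and a real number $t>0$. It is convenient to let each module $X$ carry a \emph{weight} $\omega_X>0$, equal to $1$ unless otherwise specified. Truncations keep the weight, and weights multiply under tensor product. For a DG module $X$, and a minimal module $N$ with generators $T$, set
$$h_X(n)=\omega_X\,t^n\dim H_n(M\otimes X),\qquad \nu_N(i)=\omega_N\,t^i\dim T_i.$$
Note that $\nu_{N\otimes N'}$ is the convolution of $\nu_N$ and $\nu_{N'}$.

\begin{lemma}\label{lem:estimates}
Let $N$ be a finite minimal module.
\begin{itemize}
\item[(1)] $h_{X\otimes N}(n)\le\sum_i\nu_N(i)\,h_X(n-i)$ for every finite-dimensional DG module $X$.
\item[(2)] If $M$ is normalized and $N$ has no generators of positive degree, then $h_N(0)\ge\nu_N(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
The submodules $N_{>a}$ give a finite filtration of $M\otimes X\otimes N$ with quotients $(M\otimes X)\otimes_kT_i$. This proves (1). In (2), the complex $M\otimes N$ vanishes in positive degrees and equals $M_0\otimes_kT_0$ in degree $0$. For degree reasons $d(T_0)=0$, and also $d(T_{-1})=0$ if $\sigma=1$. Hence $H_0(M\otimes N)=H_0(M)\otimes_kT_0$.
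\end{proof}

\section{A mean value inequality}\label{sec:mean}

This section is devoted to the following result. The point is that the constant does not depend on $N$, $x$ or $w$.

\begin{theorem}\label{thm:mean}
Given $A$, $M$ and $t$, there is an integer $C\ge1$ such that, for every minimal module $N$ and all integers $x$ and $w\ge1$,
\begin{align}
\nu_N(x)&\le\frac12\max_{x-C\le y<x}\nu_N(y)+\frac Cw\sum_{y\in I^+}\nu_N(y)+Cw^c\max_{y\in I^+}h_N(y),\label{eq:plus}\\
\nu_N(x)&\le\frac12\max_{x<y\le x+C}\nu_N(y)+\frac Cw\sum_{y\in I^-}\nu_N(y)+Cw^c\max_{y\in I^-}h_N(y).\label{eq:minus}
\end{align}
Here $I^+=[x-C,\,x+w+C]$ and $I^-=[x-w-C,\,x+C]$.
\end{theorem}

Both inequalities persist when $C$ is increased. By Lemma \ref{lem:basic}(2), inequality (\ref{eq:minus}) is (\ref{eq:plus}) for $M^\vee$, $N^*$ and $1/t$. A shift of $M$ is absorbed by increasing $C$. By Lemma \ref{lem:basic}(3), it is therefore enough to prove (\ref{eq:plus}) for normalized $M$, and we assume $M$ is normalized in this section. The letter $\kappa$ stands for a positive constant that depends only on $A$, $M$ and $t$ and may change from line to line.

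The idea is as follows. A tensor product of $c$ maps of the form (\ref{eq:delta}) is zero. From counterexamples to (\ref{eq:plus}) we build, one factor at a time, such a tensor product that is nearly a quasi-isomorphism in a long range of degrees. An exact version of this kind of contradiction underlies Gerko's bound on the number of Tor-independent modules over an Artinian ring \cite{Ge}.

Let $Z_1,\dots,Z_j$ be weighted finite minimal modules, with $0\le j\le c$. For $a=(a_1,\dots,a_j)\in\mathbb Z^j$, put $\bar a=a_1+\dots+a_j$ and
$$P(a)=\bigotimes_{i=1}^j(Z_i)_{\le a_i},\qquad P^+(a)=\bigotimes_{i=1}^j(Z_i)_{>a_i}.$$
Let $\Gamma(a)$ be the cone of
$$\delta(a)=\delta_{a_1}\otimes\dots\otimes\delta_{a_j}\colon\Sigma^jP(a)\to P^+(a),$$
with the same weight as $P(a)$. There is an exact sequence, split over the graded algebra $A$,
\begin{equation}\label{eq:cone}
0\to P^+(a)\to\Gamma(a)\to\Sigma^{j-1}P(a)\to0.
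\end{equation}
Given an integer $R\ge c$ and $\varepsilon>0$, we call $Z_1,\dots,Z_j$ an \emph{$(R,\varepsilon)$-frame of length $j$} if
\begin{itemize}
\item[(F1)] $\nu_{Z_i}(0)=1$, and $\nu_{Z_i}(y)\le2$ for $-R-D\le y\le0$, for each $i$;
\item[(F2)] $h_{\Gamma(a)}(n)\le\varepsilon$ for all $a\in[-R,0]^j$ and $|n|\le R$.
\end{itemize}
For $j=0$, the map $\delta(a)$ is the identity of $A$. So the empty list is an $(R,\varepsilon)$-frame for all $R$ and $\varepsilon$.

\begin{lemma}\label{lem:noframe}
There is no $(R,\varepsilon)$-frame of length $c$ with $\varepsilon<t^{(c-1)\sigma}$.
\end{lemma}

\begin{proof}
For $j=c$, the image of $\delta(0)$ lies in $\m^cP^+(0)=0$. Thus $\Sigma^{c-1}P(0)$ is a direct summand of $\Gamma(0)$. By (F1) and Lemma \ref{lem:estimates}(2), we have $h_{P(0)}(0)\ge1$. Hence $h_{\Gamma(0)}((c-1)\sigma)\ge t^{(c-1)\sigma}$, contrary to (F2).
\end{proof}

In a frame, almost all the homology of $M\otimes P(b)$ lies near its top degree.

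\begin{lemma}\label{lem:corner}
Given an $(R,\varepsilon)$-frame of length $j$, let $b\in[-R,0]^j$ and $|m|\le R-c$. Then $h_{P(b)}(m)\le\kappa$ if $\bar b-D\le m\le\bar b$, and $h_{P(b)}(m)\le\kappa\varepsilon$ otherwise.
\end{lemma}

\begin{proof}
The complex $M\otimes P(b)$ is zero in degrees $m>\bar b$.

Suppose $\bar b-D\le m\le\bar b$. Lemma \ref{lem:estimates}(1) with $X=A$ gives $h_{P(b)}(m)\le\kappa\sum_{y\ge\bar b-D}\nu_{P(b)}(y)$. Only generators of $Z_i$ with degree in $[b_i-D,b_i]$ contribute to this sum. By (F1) the sum is at most $(2D+2)^j$.

Suppose $m<\bar b-D$. The complex $M\otimes P^+(b)$ is zero in degrees below $\bar b+j-D$, and so in degree $m+j\sigma$. By (\ref{eq:cone}), $H_m(M\otimes P(b))$ is then a quotient of $H_{m+(j-1)\sigma}(M\otimes\Gamma(b))$. Now apply (F2).
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that no constant $C$ makes {\rm(\ref{eq:plus})} hold for all $N$, $x$ and $w$. Let $0\le j<c$. If $(R,\varepsilon)$-frames of length $j$ exist for all $R$ and $\varepsilon$, then the same is true for length $j+1$.
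\end{lemma}

\begin{proof}
Let $R$ and $\varepsilon$ be given, and let $C\ge(c+1)R+2c+D$ be an integer. We construct an $(R,\kappa/C)$-frame of length $j+1$. This suffices, as $C$ may be taken arbitrarily large.

We choose the last member of the frame first. Take $N$, $x$ and $w$ for which (\ref{eq:plus}) fails with this $C$. Then $\nu_N(x)>0$. After shifting $N$ and choosing its weight, we may assume $x=0$ and $\nu_N(0)=1$. With $I=[-C,w+C]$, the failure of (\ref{eq:plus}) gives
\begin{equation}\label{eq:bad}
\max_{-C\le y\le0}\nu_N(y)\le2,\qquad\sum_{y\in I}\nu_N(y)\le\frac wC,\qquad\max_{y\in I}h_N(y)\le\frac1{Cw^c}.
\end{equation}
In particular $w\ge C\ge c$. Replace $N$ by $N_{(-C-2,\,w+C+D+1]}$. By Lemma \ref{lem:basic}(1), this preserves (\ref{eq:bad}). Now $N$ is finite, and we put $\mu=\sum_y\nu_N(y)$.

Next choose an $(R',\varepsilon')$-frame $Z_1,\dots,Z_j$ with
$$R'=R+w+C+D+3c+1,\qquad\varepsilon'=\frac1{C\mu}.$$
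The symbols $P$, $P^+$ and $\Gamma$ will refer to this frame. We claim that $Z_1,\dots,Z_j,N$ is an $(R,\kappa/C)$-frame. Condition (F1) is clear. For (F2), fix $a\in[-R,0]^j$, $z\in[-R,0]$ and $|n|\le R$. We must show $h_{\Gamma'}(n)\le\kappa/C$, where $\Gamma'$ is the cone of the composite
$$\Sigma^jP(a)\otimes\Sigma N_{\le z}\xrightarrow{\ 1\otimes\delta_z\ }\Sigma^jP(a)\otimes N_{>z}\xrightarrow{\ \delta(a)\otimes1\ }P^+(a)\otimes N_{>z}.$$
The two maps have cones $\Sigma^jP(a)\otimes N$ and $\Gamma(a)\otimes N_{>z}$. Put $m=n-j\sigma$. The long exact sequence relating the cones of two maps and of their composite gives
$$h_{\Gamma'}(n)\le\kappa\,h_{P(a)\otimes N}(m)+h_{\Gamma(a)\otimes N_{>z}}(n).$$
By Lemma \ref{lem:estimates}(1) and (F2), the last term is at most $\mu\varepsilon'=1/C$. It remains to prove
\begin{equation}\label{eq:goal}
h_{P(a)\otimes N}(m)\le\kappa/C.
\end{equation}

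Let $v$ be an integer with $1\le v\le v_0=\lfloor w/c\rfloor$. For $S\subseteq\{1,\dots,j\}$, let $a^S$ be obtained from $a$ by subtracting $v$ from the coordinates in $S$. Put $Q=\bigotimes_i(Z_i)_{(a_i-v,\,a_i]}$. Regard each surjection $(Z_i)_{\le a_i}\to(Z_i)_{\le a_i-v}$ as a two-term complex of DG modules. Their tensor product gives an exact sequence
$$0\to Q\to P(a)\to\bigoplus_{|S|=1}P(a^S)\to\bigoplus_{|S|=2}P(a^S)\to\dots\to\bigoplus_{|S|=j}P(a^S)\to0.$$
It is split over the graded algebra $A$, so it stays exact after tensoring with $M$ and $N$. Break it into short exact sequences. With $m_S=m-(|S|-1)\sigma$, we find
\begin{equation}\label{eq:cube}
h_{P(a)\otimes N}(m)\le h_{Q\otimes N}(m)+\kappa\sum_{S\ne\emptyset}h_{P(a^S)\otimes N}(m_S).
\end{equation}

For the first term we use the near exactness of $N$. A generator of $Q$ has degree $y\in[\bar a-jv,\bar a]$, and then $m-y\in I$ by the choice of $C$. By (F1), $\sum_y\nu_Q(y)\le(2v)^j\le(2w)^c$. So Lemma \ref{lem:estimates}(1) and (\ref{eq:bad}) give
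$$h_{Q\otimes N}(m)\le\sum_y\nu_Q(y)\,h_N(m-y)\le2^c/C.$$

For the other terms we apply Lemma \ref{lem:estimates}(1) with the roles of the factors exchanged. We have $a^S\in[-R',0]^j$, and $|m_S-y|\le R'-c$ whenever $\nu_N(y)\ne0$. Thus Lemma \ref{lem:corner} applies, and
\begin{align*}
h_{P(a^S)\otimes N}(m_S)&\le\sum_y\nu_N(y)\,h_{P(a^S)}(m_S-y)\\
&\le\kappa\mu\varepsilon'+\kappa\sum_{e=0}^D\nu_N\bigl(m_S-\bar a+e+|S|v\bigr).
\end{align*}

Finally, average (\ref{eq:cube}) over $v=1,\dots,v_0$. Its left side does not depend on $v$. For fixed $S\ne\emptyset$ and $e$, the integers $m_S-\bar a+e+|S|v$ are distinct and lie in $I$. By (\ref{eq:bad}), the average of $\nu_N$ over them is at most $w/(Cv_0)\le2c/C$. This proves (\ref{eq:goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Suppose no constant $C$ serves in (\ref{eq:plus}). Starting from the empty frame, Lemma \ref{lem:extend} gives $(R,\varepsilon)$-frames of length $c$ for all $R$ and $\varepsilon$. This contradicts Lemma \ref{lem:noframe}.
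\end{proof}

\section{The growth of the homology of a minimal module}\label{sec:growth}

We will remove the first term of (\ref{eq:plus}) by iteration.

\begin{lemma}\label{lem:iterate}
Let $\nu\ge0$ and $\theta\ge0$ satisfy $\nu(x)\le\frac12\max_{x-C\le y<x}\nu(y)+\theta$ for $x_0\le x\le x_1$. Put $\beta=\max_{x_0-C\le y<x_0}\nu(y)$. Then $\nu(x)\le2\theta+2^{-(x-x_0)/C}\beta$ for $x_0-C\le x\le x_1$.
\end{lemma}

\begin{proof}
This is clear for $x<x_0$, and follows for the remaining $x$ by induction.
\end{proof}

Let $0<r<1$. We say that a sequence $(\ell_i)_{i\ge1}$ of nonnegative integers satisfies \emph{condition} $(\ast_r)$ if there are constants $c_0,C_0>0$ such that
$$c_0n\ \le\ \Psi(n):=\sum_{i=1}^ni\,\ell_ir^i\ \le\ C_0n\qquad\text{for all large }n.$$
This says that $\ell_ir^i$ is of order $1/i$ on average. The condition is unaffected by a shift of the index.

The next result will give $(\ast_r)$ for the ranks of the homotopy groups of a hyperbolic space. For other estimates of these ranks, see \cite{FHT09,FHT13}. The passage from a product to its exponents, by a logarithmic derivative, is modelled on Chebyshev's estimates for primes.

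\begin{proposition}\label{pro:cheb}
Let $(\ell_i)_{i\geq 1}$ be nonnegative integers such that $\sum\ell_iz^i$ has radius of convergence $r\in(0,1)$, and write
$$U(z)=\frac{\prod_{i\ \mathrm{odd}}(1+z^i)^{\ell_i}}{\prod_{i\ \mathrm{even}}(1-z^i)^{\ell_i}}=\sum_{n\ge0}u_nz^n.$$
Suppose there is a minimal module $N$ with $\dim H(N)<\infty$ whose generators satisfy $T_{>0}=0$ and $\dim T_{-n}=u_n$. Then $(\ell_i)$ satisfies $(\ast_r)$.
\end{proposition}

\begin{proof}
For $0<z<1$, the product converges exactly when $\sum\ell_iz^i$ does. So $U$ also has radius of convergence $r$. Put $\nu(n)=u_nr^n$ and $S(n)=\sum_{x\le n}\nu(x)$. For $0<q<1$, logarithmic differentiation of $U(rq)$ gives
$$\Lambda(q):=\frac{\sum_xx\,\nu(x)q^x}{\sum_x\nu(x)q^x}=\sum_i\frac{i\,\ell_ir^iq^i}{1-(-rq)^i}.$$
The denominators on the right lie between $1-r$ and $2$, so
\begin{equation}\label{eq:logder}
(1-r)\Lambda(q)\le\sum_ii\,\ell_ir^iq^i\le2\Lambda(q).
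\end{equation}
We apply Theorem \ref{thm:mean} to $N^*$, with $M=A^\vee$ and $t=r$. Here $\nu_{N^*}=\nu$, and $h_{N^*}$ has finite support by Lemma \ref{lem:basic}(2).

\emph{The upper bound.} Let $x$ be large and $y\ge x$. Inequality (\ref{eq:minus}) at $y$, with $w=\lfloor x/2\rfloor$, gives
$$\nu(y)\le\frac12\max_{y<z\le y+C}\nu(z)+\frac{3C}x\,S(y+C).$$
Define $\gamma>1$ by $\gamma^C=4/3$, and put $\mu=\sup_{y\ge x}\gamma^{x-y}\nu(y)$. This is finite because $\sum\nu(y)q^y$ has radius of convergence $1$. We have $S(y+C)\le S(x)+\mu\gamma^{y+C-x+1}/(\gamma-1)$. Multiply the displayed inequality by $\gamma^{x-y}$ and take the supremum over $y$ to obtain
$$\mu\le\frac23\mu+\frac{3C}xS(x)+\frac{4C\gamma}{(\gamma-1)x}\,\mu.$$
For large $x$ the last coefficient is at most $1/6$, and then $\nu(x)\le\mu\le18C\,S(x)/x$. So there is $C_1$ with $x\nu(x)\le C_1S(x)$ for all $x\ge0$. Since $\sum S(x)q^x=(1-q)^{-1}\sum\nu(x)q^x$, we get $\Lambda(q)\le C_1/(1-q)$. Take $q=1-1/n$ with $n\ge2$, so that $1/4\le q^n\le1/e$. Then (\ref{eq:logder}) gives $\Psi(n)\le8C_1n$.

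\emph{The lower bound.} By (\ref{eq:plus}) and Lemma \ref{lem:iterate}, there is a constant $\beta$ such that, for all $w\ge C$,
\begin{equation}\label{eq:increasing}
\nu(x)\le\frac{2C}w\,S(3w)+2^{-x/C}\beta\qquad(0\le x\le w).
\end{equation}
If $S$ were bounded, letting $w\to\infty$ would give $\nu(x)\le2^{-x/C}\beta$. Then $U$ would converge beyond $r$. Hence $S(n)\to\infty$.

Put $K=48C$. Sum (\ref{eq:increasing}) over $0\le x\le n$ with $w=16Cn$. This gives $S(n)\le\frac14S(Kn)+O(1)$, so $S(Kn)\ge2S(n)$ for large $n$. For such $n$, and $q=1-1/n$, we have
$$\sum_{x>n}\nu(x)q^x\ge q^{Kn}\bigl(S(Kn)-S(n)\bigr)\ge4^{-K}\sum_{x\le n}\nu(x)q^x.$$
It follows that $\Lambda(q)\ge n/(1+4^K)$. By (\ref{eq:logder}), $\sum_ii\,\ell_ir^iq^i\ge c_1n$ for a constant $c_1>0$. On the other hand, the upper bound gives
$$\sum_{i>Jn}i\,\ell_ir^iq^i\le\sum_{j\ge J}e^{-j}\,\Psi((j+1)n)\le8C_1n\sum_{j\ge J}(j+1)e^{-j}.$$
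Fix an integer $J$ for which this is at most $c_1n/2$. Then $\Psi(Jn)\ge c_1n/2$ for all large $n$. Since $\Psi$ is nondecreasing, the lower bound follows.
\end{proof}

We can now prove the algebraic form of our results. The algebra $A$ here need not be the one used to verify $(\ast_r)$.

\begin{theorem}\label{thm:growth}
Let $N$ be a minimal module whose generators $T$ are such that $(\dim T_i)_{i\ge1}$ satisfies $(\ast_r)$, where $r=e^{-\alpha}$. Then, for every coefficient module $M$, the sequence $\dim H_i(M\otimes N)$ grows at rate $\alpha$. One may take $s=c+2$.
\end{theorem}

\begin{proof}
Take $t=r$, write $\nu=\nu_N$ and $h=h_N$, and let $C$ be as in Theorem \ref{thm:mean}. For large $i$ we have $\nu(i)\le\Psi(i)/i\le C_0$. As $M$ is finite-dimensional, $\dim H_i(M\otimes N)=O(e^{\alpha i})$.

Fix an integer $J\geq 3$ with $c_0J\ge2C_0+1$. For large $n$ we have $\Psi(Jn)-\Psi(2n)\ge n$. So there is $x_n$ with
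\begin{equation}\label{eq:xn}
2n<x_n\le Jn,\qquad\nu(x_n)\ge\frac1{J^2n}.
\end{equation}
Let $L\ge J$ be an integer, to be chosen independently of $n$. For large $m$, the sum of $\nu$ over $[m,2m]$ is at most $\Psi(2m)/m\le2C_0$. Hence
$$\sum_{n\le y\le3Ln}\nu(y)\le2C_0\log_2(6L).$$
Put $\eta=\max_{n\le y\le3Ln}h(y)$. Apply (\ref{eq:plus}) with $w=Ln$ at each $x\in[n+C,Jn]$. For $n\ge C$, the intervals $I^+$ all lie in $[n,3Ln]$. Lemma \ref{lem:iterate} and (\ref{eq:xn}) then give
$$\frac1{J^2n}\le\nu(x_n)\le\frac{4CC_0\log_2(6L)}{Ln}+2C(Ln)^c\,\eta+2^{1-n/C}C_0.$$
Choose $L$ so that the first term on the right is at most $1/(3J^2n)$. For large $n$, the third term is also at most $1/(3J^2n)$. Therefore
$$\eta\ge\frac1{6J^2CL^c\,n^{c+1}},$$
which exceeds $n^{-c-2}$ for large $n$. Thus some $i\in[n,3Ln]$ has $\dim H_i(M\otimes N)\ge e^{\alpha i}/i^{c+2}$.
\end{proof}

\section{The dichotomy for fibrewise mapping spaces}\label{sec:fibwise}

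We now take $k=\Q$ and $\sigma=-1$. Suppose $X$ is rationally finite, with $H^{>m}(X;\Q)=0$. Divide its Sullivan minimal model by the acyclic ideal spanned by the elements of degree $>m$ and a complement to the cocycles in degree $m$. We obtain a finite-dimensional model $A_X$ with $A_X^0=\Q$ and $A_X^1=0$. With its degrees negated, $A_X$ is an algebra of the kind fixed in Section \ref{sec:prelims}, and we may take $c=\lfloor m/2\rfloor+1$.

\begin{proposition}\label{pro:ranks}
If $F$ is hyperbolic, then $(\rank\pi_i(F))$ satisfies $(\ast_r)$ with $r=e^{-\alpha(F)}$.
\end{proposition}

\begin{proof}
Let $\land W$ be the minimal model of $F$. The path-space fibration of $F$ has a relative model $\land W\otimes\land\overline W$, with $\overline W{}^i=W^{i+1}$. Its cohomology is $\Q$, and the induced differential on $\land\overline W$ is zero \cite[Sec.16]{FHT}. Hence
$$N=A_F\otimes_{\land W}(\land W\otimes\land\overline W)$$
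is a minimal $A_F$-module with $H(N)=\Q$ and with generators $\land\overline W$. The Hilbert series of $\land\overline W$ is the series $U(z)$ of Proposition \ref{pro:cheb} for $\ell_i=\rank\pi_{i+1}(F)$. Since $0<\alpha(F)<\infty$, that proposition applies.
\end{proof}

Let $p$, $p'$, $f$ and $g$ be as in Theorem \ref{thm:main2}. Let $\land V\to\land V\otimes\land W$ and $\land V'\to\land V'\otimes\land W'$ be relative minimal models of $p$ and $p'$, and let $\mathcal A_f$ be a model of $f$ extending a model of $g$. By \cite[Th.2]{FLS}, since $E'$ is finite, there are isomorphisms
\begin{equation}\label{eq:FLS}
\pi_i(\map_g(E',E;f))\otimes\Q\cong H_i\bigl(\der_{\land V}(\land V\otimes\land W,\land V'\otimes\land W';\mathcal A_f)\bigr)
\end{equation}
for $i\ge2$. In degree $i$, the complex on the right consists of the $\mathcal A_f$-derivations that lower degrees by $i$ and vanish on $\land V$. We let $i$ range over all integers in this complex, which does not affect (\ref{eq:FLS}).

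\begin{proposition}\label{pro:model}
There is a minimal $A_{E'}$-module $N$, with generators $T_i\cong\pi_i(F)\otimes\Q$, such that $\pi_i(\map_g(E',E;f))\otimes\Q\cong H_i(N)$ for $i\ge2$.
\end{proposition}

\begin{proof}
Write $A=A_{E'}$ and $\mathcal R=\land V\otimes\land W$. As $\land V'\otimes\land W'$ is a Sullivan model of $E'$, it admits a quasi-isomorphism $\rho$ to $A$. Put
$$N=\der_{\land V}(\mathcal R,A;\rho\circ\mathcal A_f).$$
Derivations of $\mathcal R$ that vanish on $\land V$ are the $\mathcal R$-linear maps out of the module of relative K\"ahler differentials $\mathcal R\otimes W$. This module is semifree, so $\rho$ induces a quasi-isomorphism from the complex in (\ref{eq:FLS}) to $N$ \cite[Sec.6]{FHT}.

Multiplication of values makes $N$ a DG $A$-module. Since $A$ is finite-dimensional, restriction to $W$ identifies $N$ with $A\otimes W^\vee$ as a graded module. The quotient $N/\m N$ is the complex of derivations from $\Q\otimes_{\land V}\mathcal R=\land W$ to $\Q$. Now $\land W$ is the minimal model of $F$ \cite[Sec.15]{FHT}. So this quotient has zero differential, which says that $N$ is minimal, and $W^\vee\cong\pi_*(F)\otimes\Q$.
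\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
Let $N$ be given by Proposition \ref{pro:model}. If $F$ is elliptic, then $N$ is finite-dimensional. If $F$ is hyperbolic, Proposition \ref{pro:ranks} allows us to apply Theorem \ref{thm:growth} to $N$, with $M=A_{E'}$ and $\alpha=\alpha(F)$. This proves Theorem \ref{thm:main2}, with $s=\lfloor\frac12\dim E'\rfloor+3$. Theorem \ref{thm:main} is the case in which $p'=p$ and $f$ and $g$ are identity maps.
\end{proof}

\section{Applications and Examples}\label{sec:examples}

We start with the classifying space.

\begin{proof}[Proof of Theorem \ref{thm:main3}]
The highest nonzero rational homotopy group of a rationally nontrivial elliptic space lies in odd degree. Indeed, it consists of Gottlieb elements, and these have odd degree in a rational space of finite category \cite[Pro.29.8]{FHT}.

Suppose $\Baut_1(X)$ is elliptic. Since $\pi_{i+1}(\Baut_1(X))=\pi_i(\aut(X)_\circ)$, Theorem \ref{thm:main} shows that $X$ is elliptic. Let $q$ be the highest degree in which $\pi_*(X)\otimes\Q$ is nonzero, so that $q\ge3$ is odd. Take the module $N$ of Proposition \ref{pro:model} for $\aut(X)_\circ$. It vanishes above degree $q$, and $H_q(N)\ne0$ by Lemma \ref{lem:estimates}(2) after a shift (compare \cite[Pro.2.2]{LS}). So the highest nonzero rational homotopy group of $\Baut_1(X)$ lies in the even degree $q+1$. This is a contradiction.
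\end{proof}

Next let $X$ have minimal model $\land W$. The free loop space $X^{S^1}$ has the model $\land W\otimes\land\overline W$, in which $\overline W{}^i=W^{i+1}$ and $d(\overline W)\subseteq\land^+W\otimes\overline W$ \cite[Sec.15c]{FHT}. Its cohomology is the direct sum of the groups $H^*_{(j)}(X^{S^1})=H^*(\land W\otimes\land^j\overline W)$. Vigu\'e-Poirrier \cite{VP} conjectured that the total grows exponentially when $X$ is hyperbolic; see \cite{La,HT} for special cases. We find that the summand of weight one already has this growth.

\begin{theorem}
If $X$ is hyperbolic, then $\dim H^i_{(1)}(X^{S^1})$ grows at rate $\alpha(X)$.
\end{theorem}

\begin{proof}
The group in question is $H_{-i}(N)$ for the minimal $A_X$-module $N=A_X\otimes\overline W$. By Lemma \ref{lem:basic}(2), it is dual to $H_i(A_X^\vee\otimes N^*)$. The module $N^*$ has $\rank\pi_{i+1}(X)$ generators in degree $i$. Apply Proposition \ref{pro:ranks} and Theorem \ref{thm:growth}.
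\end{proof}

Our first example shows that the homotopy groups of $\aut(X)$ can be smaller than those of $X$ by an unbounded factor.

\begin{example}\label{ex:Wg}
Let $X$ be the connected sum of $g\ge2$ copies of $S^d\times S^d$, with $d\ge3$ odd. Grade its homotopy Lie algebra by bracket length, with pieces $L(j)$. The enveloping algebra has Hilbert series $1/(1-2gz+z^2)$. So $\dim L(j)=\lambda^j/j+O(\lambda^{j/2})$, where $\lambda>1$ and $\lambda+\lambda^{-1}=2g$. As in \cite{BM}, for large $j$ the group $\pi_{(j-1)(d-1)}(\aut(X)_\circ)\otimes\Q$ is the middle homology of a complex
$$L(j-1)\to L(j)^{2g}\to L(j+1)$$
whose first map is injective and whose second is surjective. Its dimension is asymptotic to $(\lambda-\lambda^{-1})\lambda^j/j^2$. The proportion of the complex that survives is therefore of order $1/j$.
\end{example}

The second shows that exponential growth of $\pi_*(F)\otimes\Q$ alone does not suffice in Theorem \ref{thm:main2}.

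\begin{example}\label{ex:infinite}
Let $X$ be as in Example \ref{ex:Wg}. It is formal, so $A=H^*(X;\Q)$ is a model. Let $N_0=A\otimes W$ be the minimal semifree resolution of $\Q$ over $A$, shifted so that $W$ begins in cochain degree $2$. Its differential extends to the relative Sullivan algebra $A\otimes\land W$. This is the model of a fibration over $X$, with a section given by $W\mapsto0$. The fibre is a product of Eilenberg--Mac Lane spaces whose homotopy groups are a shift of $H_*(\Omega X;\Q)$, and these grow exponentially.

By (\ref{eq:FLS}), the higher rational homotopy groups of the space of sections are computed by $\Hom_A(N_0,A)$. By Poincar\'e duality this complex is a shift of $N_0^\vee$, so its homology is one-dimensional.
\end{example}

\section{On the cotangent homology of a local ring}\label{sec:local}

Let $S$, $R$ and $L$ be as in Theorem \ref{thm:main4}, and put $e=\dim S$. We use the following facts, for which see \cite[Sec.7 and Sec.8]{Av}.

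The ring $R$ has a minimal model $S[X]\xrightarrow{\simeq}R$. This is a free commutative chain algebra over $S$ on finite sets $X_i$, $i\ge1$, such that $k[X]=k\otimes_SS[X]$ has decomposable differential. The minimal semifree resolution of $k$ over $k[X]$ has generators with the Hilbert series $U(z)$ of Proposition \ref{pro:cheb}, where $\ell_1=0$ and $\ell_i=\mathrm{card}\,X_{i-1}$ for $i\geq 2$. The Poincar\'e series of $R$ is $(1+z)^eU(z)$. If $R$ is not a complete intersection, its radius of convergence $r$ lies in $(0,1)$.

Let $\Omega$ be the module of K\"ahler differentials of $S[X]$ over $S$, which is semifree on a copy of $X$. Since $S$ contains $\Q$, we have $D_i(R/S;L)=H_i(L\otimes_{S[X]}\Omega)$ \cite[Sec.9]{Qu}. Theorem \ref{thm:main4} is contained in the following statement.

\begin{theorem}
If $R$ is not a complete intersection, there is a constant $K$ such that, for every large $n$, we have $D_i(R/S;L)\ne0$ for some $i\in[n,Kn]$.
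\end{theorem}

\begin{proof}
Choose a semifree resolution $G\to L$ over $S[X]$ that is zero in negative degrees and finitely generated over $S$ in each degree. Put $\overline G=k\otimes_SG$. Then $H(k[X])=\Tor^S(k,R)$ and $H(\overline G)=\Tor^S(k,L)\ne0$, and both vanish above degree $e$. So the finite-dimensional quotients
$$A=k[X]\big/\bigl(k[X]_{>e}+d\,k[X]_{e+1}\bigr),\qquad M=\overline G\big/\bigl(\overline G_{>e}+d\,\overline G_{e+1}\bigr)$$
are quasi-isomorphic to $k[X]$ and $\overline G$. Moreover, $M$ is a DG $A$-module.

Negate all degrees over $A$. We are then in the setting of Section \ref{sec:prelims} with $\sigma=1$, and $M$ is a coefficient module. Tensor the minimal resolution of $k$ over $k[X]$ with $A$. Proposition \ref{pro:cheb} applies to the result, and shows that $(\mathrm{card}\,X_i)$ satisfies $(\ast_r)$.

The module $N=A\otimes_{S[X]}\Omega$ is minimal because the differential of $k[X]$ is decomposable. Apply Theorem \ref{thm:growth} to $N^*$ and $M^\vee$. By Lemma \ref{lem:basic}(2), the sequence $\dim H_{-i}(M\otimes N)$ grows at rate $\log(1/r)$.

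Now $G\otimes_{S[X]}\Omega$ is a bounded below complex of free $S$-modules with homology $D_*(R/S;L)$. Its reduction modulo $\mathfrak n$ is $\overline G\otimes_{S[X]}\Omega$, whose $i$th homology is $H_{-i}(M\otimes N)$. The K\"unneth spectral sequence gives
$$\dim H_{-i}(M\otimes N)\le\sum_{j=0}^e\dim\Tor^S_j\bigl(k,D_{i-j}(R/S;L)\bigr).$$
Whenever the left side is nonzero, so is one of $D_{i-e}(R/S;L),\dots,D_i(R/S;L)$. The result follows on enlarging the constant $K$ of Theorem \ref{thm:growth}.
\end{proof}

\end{document}
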